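\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\reg}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\sym}{\mathfrak S}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\Dqc}{\mathsf D_{\mathsf{qc}}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\sHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
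\DeclareMathOperator{\Gor}{\mathsf{Gor}}
\DeclareMathOperator{\Alb}{\mathsf{Alb}}
\DeclareMathOperator{\alb}{\mathsf{alb}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\pr}{\mathsf{pr}}

\begin{document}

\title[Reconstruction from derived categories of Hilbert schemes]
{Reconstructing a variety from the derived category of its Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ploog, derived equivalent surfaces have derived equivalent Hilbert schemes of points. We show that the opposite happens in higher dimension. Let $X$ be a smooth projective variety of dimension at least three with nef canonical bundle and without vector fields, for example a simply connected Calabi--Yau or hyperk\"ahler variety. We prove that, for every single $n\ge2$, the derived category of the Hilbert scheme $X^{[n]}$ determines $n$ and the isomorphism class of $X$. This includes the range in which $X^{[n]}$ is reducible or non-reduced. The same holds within the class of abelian varieties of dimension at least three. On the way, we show that for $X$ without vector fields as above, every Fourier--Mukai partner of $X^{[n]}$ has an irreducible component birational to the symmetric product of $X$.
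\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\IC$ and let $X^{[n]}$ be its Hilbert scheme of $n$ points. Krug and Rennemo \cite{KR} proved that, for $\dim X\ge2$, the tautological functor $\Perf(X)\to\Perf(X^{[n]})$ has a left-inverse. So every complex on $X$ can be recovered from its image on the Hilbert scheme, however singular the latter is. In this paper we ask what can be recovered when the functor is forgotten and only the derived category of $X^{[n]}$ is given:
\begin{equation}\label{eq:Q}
\Db(X^{[n]})\cong\Db(Y^{[n]})\quad\overset{?}{\Longrightarrow}\quad X\cong Y\,.
\end{equation}

For $n=1$, this holds if $\pm K_X$ is ample \cite{BO}, but fails in general. Counterexamples include dual abelian varieties \cite{Mukai}, threefolds related by flops \cite{Bridgeland}, and non-birational Calabi--Yau threefolds \cite{BC,BCP,OR}. Ploog \cite{Ploog} showed that an equivalence $\Db(X)\cong\Db(Y)$ induces equivalences of the equivariant categories $\Db_{\sym_n}(X^n)\cong\Db_{\sym_n}(Y^n)$, in any dimension. For surfaces, these are the derived categories of the Hilbert schemes \cite{BKR,Haiman}, so \eqref{eq:Q} fails for K3 and abelian surfaces for every $n$. In dimension $d\ge3$, Krug, Ploog and Sosna \cite{KPS} decomposed $\Db(X^{[2]})$ semi-orthogonally into $\Db_{\sym_2}(X^2)$ and $d-2$ copies of $\Db(X)$. Each of these pieces depends only on $\Db(X)$, so one might expect Ploog's theorem to persist.

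Our main result says that it does not, and that the answer to \eqref{eq:Q} is affirmative instead.

\begin{theorem}[see Section \ref{sect:sym}]\label{thm:main}
Let $X$ and $Y$ be smooth projective varieties of dimension at least $3$, and let $n,m\ge2$. Assume that $K_X$ is nef and that $\Ho^0(X,T_X)=0$. Then
\[
\Db(X^{[n]})\cong\Db(Y^{[m]})\quad\Longleftrightarrow\quad n=m\ \text{ and }\ X\cong Y\,.
\]
\end{theorem}

There is no hypothesis on the canonical bundle of $Y$, and the equivalence need not be compatible with the tautological functors. When $K_X$ is nef, the condition on vector fields holds as soon as $b_1(X)=0$, or the Euler number of $X$ is non-zero, or $X$ is of general type. In particular, the theorem covers all simply connected varieties of dimension at least $3$ with trivial canonical bundle. Abelian varieties are the basic examples that it excludes, and we treat them separately.

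\begin{theorem}[see Section \ref{sect:abelian}]\label{thm:abelian}
Let $X$ and $Y$ be abelian varieties of dimension at least $3$, and let $n,m\ge2$. Then $\Db(X^{[n]})\cong\Db(Y^{[m]})$ if and only if $n=m$ and $X\cong Y$.
\end{theorem}

Thus two non-isomorphic, derived equivalent, simply connected Calabi--Yau threefolds never have derived equivalent Hilbert schemes of $n\ge2$ points, not even if they differ by one flop. The same goes for an abelian threefold and its dual, unless they are isomorphic. For $n=2$, the gluing of the semi-orthogonal pieces remembers the variety although the pieces do not. By Ploog's theorem, the bound on the dimension is sharp in both results.

The first half of the proof of Theorem \ref{thm:main} applies to arbitrary partners. It is an analogue of Kawamata's theorem \cite{Kawamata} on varieties with big canonical bundle, but it also covers Kodaira dimension zero.

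\begin{theorem}[see Section \ref{subsect:partners}]\label{thm:partners}
Let $X$ and $n$ be as in Theorem \ref{thm:main}, let $M$ be a projective scheme, and let $\Phi\colon\Db(X^{[n]})\to\Db(M)$ be an equivalence. Then, over a dense open subset of the locus of reduced subschemes, the support of the kernel of $\Phi$ is the graph of an open embedding into $M$. If $n\le3$, then $M$ is a smooth variety which is $K$-equivalent to $X^{[n]}$.
\end{theorem}

Let us outline the method. For large $n$ the scheme $X^{[n]}$ is reducible \cite{Iarrobino}, and in high dimension its singularities are essentially arbitrary \cite{Jelisiejew}. So there is no canonical bundle to work with. As in \cite{Kawamata}, we study the support $Z\subset X^{[n]}\times M$ of the kernel. The dualizing complex confines the fibres of $Z\to M$ that interest us to the Gorenstein locus. There we use that the symmetric product $X^{(n)}$ is terminal, which is where $d\ge3$ enters. The outcome is that a fibre which contains one reduced subscheme consists of reduced subschemes; see Corollary \ref{cor:saturated}. In other words, the $n$ points cannot collide while moving in a fibre. In Section \ref{sect:chains} we show that, in general fibres, this forces the points to move along a vector field, or not at all. In Section \ref{sect:sym} we show that the resulting birational map of symmetric products is induced by a birational map of varieties. If that map had a point of indeterminacy, we could make two points collide after all.

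Some related results are known. The analogue of \eqref{eq:Q} for \emph{isomorphisms} of Hilbert schemes and symmetric products is studied in \cite{BOR,BSV}. The behaviour of the Gorenstein property and of the dimension under Fourier--Mukai equivalences is studied in \cite{HLS,GL,Lank}, and Lemma \ref{lem:support}(ii) is a pointwise variant of those results. Proposition \ref{prop:product} is a case of a result of Koll\'ar and Larsen \cite{KL}.

Our results do not settle \eqref{eq:Q} for all varieties of dimension at least $3$. We do not treat pairs of non-minimal varieties, nor varieties with vector fields other than abelian varieties.

\begin{question}
Let $X$ and $Y$ be arbitrary smooth projective varieties of dimension at least $3$ with $\Db(X^{[n]})\cong\Db(Y^{[n]})$ for all $n$. Are $X$ and $Y$ isomorphic?
\end{question}

\subsection*{General conventions}
We work over $\IC$. Varieties and curves are irreducible and reduced, and points are closed unless stated otherwise. We write $\Db(M)$ for the bounded derived category of coherent sheaves and $\Dqc(M)$ for the unbounded derived category of quasi-coherent sheaves. Equivalences are exact and $\IC$-linear. Functors applied to complexes are derived. A birational map is a \emph{birational contraction} if its inverse contracts no divisor. For the singularities of the minimal model program and the negativity lemma we refer to \cite{KM}.

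\section{Hilbert schemes of points and derived equivalences}

\subsection{Symmetric products}

Let $X$ be a smooth projective variety of dimension $d\ge3$ and let $n\ge2$. We denote by $\pi\colon X^n\to X^{(n)}=X^n/\sym_n$ the quotient map, by $\widetilde\Delta=\bigcup_{i<j}\Delta_{ij}\subset X^n$ the big diagonal, and by $\Delta\subset X^{(n)}$ its image.

\begin{lemma}\label{lem:sym}
The variety $X^{(n)}$ is terminal, and $\pi^*K_{X^{(n)}}=K_{X^n}$. Its singular locus is $\Delta$, which is irreducible. The variety $X^{(n)}$ determines $d$, $n$ and the isomorphism class of $X$.
\end{lemma}

\begin{proof}
A non-trivial permutation with $c$ cycles has a fixed locus of codimension $d(n-c)\ge3$, along which it has age $d(n-c)/2>1$. So $\pi$ is \'etale in codimension one, and $X^{(n)}$ is terminal by the Reid--Tai criterion. Since there are no quasi-reflections, the local fundamental group at $\pi(z)$ is the stabiliser of $z$, and $\Sing X^{(n)}=\Delta=\pi(\Delta_{12})$. The codimension of $\Delta$ gives $d$, and then the dimension of $X^{(n)}$ gives $n$. The local fundamental group has order $n!$ exactly along the image of the closed embedding $X\to X^{(n)}$, $x\mapsto nx$.
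\end{proof}

In particular, if $K_X$ is nef, then $X^{(n)}$ is terminal with nef canonical class, and hence not uniruled. We recall a standard property of such varieties.

\begin{lemma}\label{lem:minimal}
Let $g\colon V_2\dashrightarrow V_1$ be a birational map of terminal projective varieties with $K_{V_1}$ nef. Then $g$ is a birational contraction. If $K_{V_2}$ is nef too, then $g$ is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
On a common resolution $f_i\colon V\to V_i$, write $K_V=f_i^*K_{V_i}+E_i$. The divisor $E_i$ is effective, and its components are exactly the $f_i$-exceptional divisors. Now $E_2-E_1$ is $f_2$-nef and $f_{2*}(E_1-E_2)\ge0$. The negativity lemma gives $E_1\ge E_2$.
\end{proof}

\subsection{Components and canonical class of the Hilbert scheme}

Let $\mu\colon X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism and let $U\subset X^{[n]}$ be the open set of reduced subschemes. We identify $U$ with $X^{(n)}\setminus\Delta$ by means of $\mu$. The closure $R$ of $U$, with its reduced structure, is the \emph{smoothable component}. The following is all that we need to know about the remaining components.

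\begin{lemma}\label{lem:uniruled}
Every irreducible component $G\neq R$ of $X^{[n]}$ is uniruled.
\end{lemma}

\begin{proof}
Let $\xi\in G$ lie on no other component. Subschemes defined by monomial ideals are smoothable. So there is a point $x\in\xi$ at which the ideal of $\xi$ is not a power of $\mathfrak m_x$. The connected linear algebraic group $\Aut(\reg_{X,x}/\mathfrak m_x^n)$ acts on the ideals of $\reg_{X,x}/\mathfrak m_x^n$. It contains $\mathsf{GL}_d$, and so it fixes only the powers of $\mathfrak m_x$. Applying this group to the part of $\xi$ at $x$, we obtain a unirational subvariety of positive dimension through $\xi$. It is necessarily contained in $G$.
\end{proof}

For a projective scheme $M$ with dualizing complex $\omega_M^\bullet$, let $\Gor_N(M)\subset M$ be the open subset on which $M$ is Gorenstein of dimension $N$. Equivalently, $\Gor_N(M)$ consists of the points at which the derived fibre of $\omega_M^\bullet$ is $\IC[N]$. On this set we have $\omega_M^\bullet=\omega_M[N]$ for a line bundle $\omega_M$.

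\begin{prop}\label{prop:positive}
Assume that $K_X$ is nef. Let $C\subset\Gor_{dn}(X^{[n]})$ be a complete curve which meets $U$ and satisfies $\omega_{X^{[n]}}\cdot C=0$. Then $C\subset U$ and $K_{X^{(n)}}\cdot C=0$.
\end{prop}

\begin{proof}
Write $S=\Gor_{dn}(X^{[n]})$. Let $V$ be the normalisation of $R\cap S$, and let $\nu\colon V\to S$ be the resulting finite morphism. It is an isomorphism over $U$. Duality for finite morphisms gives $\nu_*\reg_V(K_V)=\sHom_S(\nu_*\reg_V,\omega_S)$. Consider the composition
\[
\nu_*\reg_V(K_V)\longrightarrow\omega_S\longrightarrow\nu_*\nu^*\omega_S\,,
\]
where the first map is evaluation at $1$. It is the identity over $U$. As its target is torsion-free over $\reg_V$, it is $\reg_V$-linear. Hence $\nu^*\omega_S\cong\reg_V(K_V+D_0)$ for an effective Weil divisor $D_0$ supported in $V\setminus U$.

The set $V\setminus U$ is the zero locus of the discriminant of the universal family, so it is of pure codimension one. Each of its components is mapped into $\Delta$ by $\mu\circ\nu$, and hence is exceptional over $X^{(n)}$. By Lemma \ref{lem:sym}, it has positive discrepancy. Altogether,
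\[
\nu^*\omega_S\sim_\IQ(\mu\circ\nu)^*K_{X^{(n)}}+D\,,
\]
where $D$ is an effective $\IQ$-Cartier divisor whose support is exactly $V\setminus U$. The strict transform of $C$ in $V$ is complete and not contained in $D$. Both summands on the right have non-negative degree on it, so both have degree zero. In particular, it does not meet $D$.
\end{proof}

\subsection{The support of a Fourier--Mukai kernel}\label{subsect:support}

Let $H$ and $M$ be projective schemes and let $\Phi\colon\Db(H)\to\Db(M)$ be an equivalence. By Ballard's extension of Orlov's theorem \cite[Cor.\ 1.3]{Ballard}, we have $\Phi\cong\FM_\cK$ for some $\cK\in\Db(H\times M)$. An object $E\in\Db(H)$ is perfect if and only if $\bigoplus_i\mathsf{Hom}(E,F[i])$ is finite-dimensional for all $F\in\Db(H)$. So $\Phi$ restricts to an equivalence of the categories of perfect complexes. These are the compact objects of $\Dqc$, and it follows that $\FM_\cK\colon\Dqc(H)\to\Dqc(M)$ is an equivalence too. We denote it by $\Phi$ again.

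Just as in the smooth case, $\Phi$ commutes with the tensor product by the dualizing complex:
\begin{equation}\label{eq:serre}
\cK\otimes\pr_H^*\omega_H^\bullet\cong\cK\otimes\pr_M^*\omega_M^\bullet\,.
\end{equation}
Indeed, by \cite[Thm.\ 8.9]{Toen}, an object of $\Dqc(H\times M)$ is determined by the associated bimodule over the dg categories $\Perf(H)$ and $\Perf(M)$. The two sides of \eqref{eq:serre} give the bimodules sending $(P,P')$ to $\RHom(P',\Phi(P\otimes\omega_H^\bullet))$ and to $\RHom(P',\Phi(P)\otimes\omega_M^\bullet)$. By Grothendieck duality on $H$ and on $M$, both are the $\IC$-dual of $\RHom(\Phi(P),P')$.

Let $Z=\supp\cK\subset H\times M$, with its reduced structure and its projections $p\colon Z\to H$ and $q\colon Z\to M$. For $x\in H$ and $y\in M$ we set
\[
W_y=p(q^{-1}(y))\subset H\,,\qquad W^x=q(p^{-1}(x))\subset M\,.
\]

\begin{lemma}\label{lem:support}
\begin{enumerate}
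\item We have $W^x=\supp\Phi(\reg_x)$ and $W_y=\supp\Phi^{-1}(\reg_y)$. These sets are non-empty and connected.
\item If $(x,y)\in Z$, then $x\in\Gor_N(H)$ if and only if $y\in\Gor_N(M)$.
\item If $C\subset p^{-1}(\Gor_N(H))$ is a complete curve, then $p^*\omega_H\cdot C=q^*\omega_M\cdot C$.
\item If $H$ is smooth along $W_y$, then $M$ is smooth at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nakayama's lemma, a point, closed or not, lies in $Z$ if and only if the derived fibre of $\cK$ at that point is non-zero. The object $\Phi(\reg_x)$ is the restriction of $\cK$ to $\{x\}\times M$. Computing $\Phi^{-1}$ as the right adjoint shows that $\Phi^{-1}(\reg_y)$ is the Grothendieck dual of the restriction of $\cK$ to $H\times\{y\}$. This gives the equalities in (i). Both objects are non-zero and indecomposable, so their supports are non-empty and connected.

For (ii), restrict \eqref{eq:serre} to $(x,y)$. The derived fibres of $\cK$, $\omega_H^\bullet$ and $\omega_M^\bullet$ are bounded above and finite-dimensional in each degree. So they have Poincar\'e series in the domain $\IZ(\!(t)\!)$, and we can cancel the series of $\cK$. Hence the fibres of $\omega_H^\bullet$ at $x$ and of $\omega_M^\bullet$ at $y$ are isomorphic.

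For (iii), pull \eqref{eq:serre} back to the normalisation of $C$. As the generic point of $C$ lies in $Z$, some cohomology sheaf $\mathcal F$ of the pull-back of $\cK$ has positive rank. It is coherent and satisfies $\mathcal F\otimes p^*\omega_H\cong\mathcal F\otimes q^*\omega_M$. Now compare degrees.

In (iv), the object $\Phi^{-1}(\reg_y)$ is perfect. Hence so is $\reg_y$, which means that $y$ is a smooth point.
\end{proof}

The rest of the paper rests on the following consequence.

\begin{cor}\label{cor:saturated}
Let $H=X^{[n]}$ with $K_X$ nef. If $W_y$ meets $U$, then $W_y\subset U$, and $K_{X^{(n)}}\cdot C=0$ for every complete curve $C\subset W_y$.
\end{cor}

\begin{proof}
Applying Lemma \ref{lem:support}(ii) twice, we get $y\in\Gor_{dn}(M)$ and then $W_y\subset\Gor_{dn}(H)$. By Lemma \ref{lem:support}(iii), the line bundle $\omega_H$ has degree zero on every complete curve in $W_y$. If an irreducible component of $W_y$ met both $U$ and its complement, it would contain a curve with the same property, contrary to Proposition \ref{prop:positive}. As $W_y$ is connected, it lies in $U$. The last assertion also follows from Proposition \ref{prop:positive}.
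\end{proof}

\begin{remark}
By \cite[Thm.\ 1.2]{Ballard}, an equivalence $\Perf(H)\cong\Perf(M)$ is a Fourier--Mukai transform as well. It extends to an equivalence on $\Dqc$, which preserves $\Db$. So our theorems remain true with $\Perf$ in place of $\Db$.
\end{remark}

\section{Birational reconstruction using chains of supports}\label{sect:chains}

In this section, $X$ is a smooth projective variety of dimension $d\ge3$ with nef canonical bundle, $n\ge2$, and $\Phi\colon\Db(X^{[n]})\to\Db(M)$ is an equivalence for some projective scheme $M$. We allow $X$ to have vector fields.

\subsection{The quotient by chains}\label{subsect:quotient}

We use two known results. The first is the quotient theorem of Campana \cite{Campana}; see \cite[Thm.\ IV.4.16]{Kollar}. The second is \cite[Thm.\ 2.4]{nefred}.

\begin{theorem}\label{thm:campana}
Let $T$ be a normal projective variety, and consider an algebraic family of connected closed subsets of $T$ which is parametrised by a projective scheme and covers $T$. Call two points equivalent if they are joined by a connected finite union of members of the family. Then there are a dense open subset $T_0\subset T$ and a proper surjective morphism $T_0\to B$ all of whose fibres are equivalence classes.
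\end{theorem}

\begin{theorem}\label{thm:nefred}
Let $L$ be a nef line bundle on a projective variety. If any two points are joined by a connected chain of curves on which $L$ has degree zero, then $L$ is numerically trivial.
\end{theorem}

We apply Theorem \ref{thm:campana} to $X^{(n)}$ and the family of the sets $\mu(W_y)$ for $y\in M$. By Corollary \ref{cor:saturated}, both $U$ and $\Delta$ are unions of equivalence classes. After shrinking $B$, we obtain a dense open subset $U_0\subset U$ and a smooth proper morphism
\[
\rho\colon U_0\longrightarrow B
\]
onto a smooth quasi-projective variety, whose fibres are equivalence classes and hence connected. By Corollary \ref{cor:saturated} and Theorem \ref{thm:nefred}, the class $K_{X^{(n)}}$ is numerically trivial on these fibres.

Set $\widetilde U_0=\pi^{-1}(U_0)\subset X^n$, and let $\widetilde\rho\colon\widetilde U_0\to\widetilde B$ be the Stein factorisation of $\rho\circ\pi$. We call the fibres of $\widetilde\rho$ the \emph{leaves}. Since $\pi$ is \'etale over $U$, the morphism $\widetilde\rho$ is smooth and proper. By adjunction, every leaf $F$ is a smooth projective variety with $K_F\equiv0$.

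Let $\Gamma\subset X^n\times X^n$ be the closure of the set of pairs of points lying on a common leaf.

\begin{lemma}\label{lem:limit}
If $(z,z')\in\Gamma$, then $z\in\widetilde\Delta$ if and only if $z'\in\widetilde\Delta$.
\end{lemma}

\begin{proof}
For each $k$, the pairs of points of $X^{(n)}$ that are joined by a chain of at most $k$ of the sets $\mu(W_y)$ form a closed subset $\mathcal R_k\subset X^{(n)}\times X^{(n)}$, by properness. The variety $U_0\times_BU_0$ is irreducible and contained in $\bigcup_k\mathcal R_k$. Since $\IC$ is uncountable, it lies in a single $\mathcal R_k$, and so does its closure. Hence $\pi(z)$ and $\pi(z')$ are equivalent.
\end{proof}

\subsection{The leaves are abelian varieties}

By an \emph{$i$-curve} we mean a complete curve in $X^n$ along which all coordinates except for the $i$-th are constant.

\begin{lemma}\label{lem:slices}
For each $i$, the union of the $i$-curves contained in leaves is not dense in $X^n$.
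\end{lemma}

\begin{proof}
Let $\Gamma_i\subset\Gamma$ be the closed subset of the pairs $(z,z')$ with $z_k=z_k'$ for all $k\ne i$. If the assertion fails, the first projection $\Gamma_i\to X^n$ has infinite fibres over a dense set. As it is proper, all its fibres are then infinite. Choose $z\in X^n$ such that the $z_k$ with $k\ne i$ are pairwise distinct and $z_i$ is equal to one of them. Then $z\in\widetilde\Delta$. But only finitely many points of $\widetilde\Delta$ agree with $z$ away from the $i$-th coordinate. This contradicts Lemma \ref{lem:limit}.
\end{proof}

Let $a\colon X^n\to\Alb(X)^n$ be the Albanese morphism of $X^n$.

\begin{lemma}\label{lem:albanese}
Let $F$ be a leaf and let $C\subset F$ be a complete curve contracted by $a$. Then there is an $i$ such that every point of $C$ lies on an $i$-curve contained in $F$.
\end{lemma}

\begin{proof}
Fix $z\in C$. Let $I\ne\emptyset$ be the set of indices $i$ for which $\pr_i(C)$ is a curve. For $i\in I$, let $e_i>0$ be the degree of $C\to\pr_i(C)$, and let $C_i$ be the $i$-curve through $z$ with $\pr_i(C_i)=\pr_i(C)$. All classes in $\Ho^1(X^n,\IQ)$ vanish on $C$, because $a$ contracts $C$. By the K\"unneth formula, it follows that
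\[
[C]=\sum_{i\in I}e_i[C_i]\quad\text{in }\Ho_2(X^n,\IQ)\,.
\]
Embed $\widetilde B$ into a projective space, and let $\Lambda\subset|L|$ be the linear system without fixed components on $X^n$ which defines $\widetilde\rho$. It has no base points in $\widetilde U_0$, and $L\cdot C=0$. Some member of $\Lambda$ avoids $z$, so $L\cdot C_i\ge0$ for all $i\in I$. Hence $L\cdot C_i=0$ for all $i\in I$, and every member of $\Lambda$ which avoids $z$ avoids $C_i$. This means that $\widetilde\rho$ is constant on $C_i\cap\widetilde U_0$. Since $F$ is closed in $X^n$, we get $C_i\subset F$.
\end{proof}

\begin{prop}\label{prop:leaves}
After shrinking $B$, there is an abelian subvariety $A\subset\Alb(X)^n$ such that every leaf is an abelian variety which is mapped by $a$ onto a translate of $A$ by an isogeny. If $A\ne0$, then $\Ho^0(X,T_X)\ne0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:slices} and \ref{lem:albanese}, the morphism $a$ is generically finite on a general leaf. After shrinking $B$, this holds for every leaf $F$. So there are $\dim F$ holomorphic $1$-forms on $F$ whose wedge product is a non-zero section of $K_F$. As $K_F\equiv0$, this section vanishes nowhere. Thus $F$ is an abelian variety, and $a|_F$ is an isogeny onto a translate of an abelian subvariety $A$. The image of $\Ho_1(F,\IZ)$ in $\Ho_1(\Alb(X)^n,\IZ)$ is constant in the smooth proper family $\widetilde\rho$, so $A$ does not depend on $F$.

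The identity components of the automorphism groups of the leaves form an abelian scheme over $\widetilde B$ with an isogeny to $A\times\widetilde B$. Choosing an isogeny in the opposite direction, we get an action of $A$ on $\widetilde U_0$ whose orbits are the leaves. Consider the birational map
\[
\theta\colon A\times X^n\dashrightarrow A\times X^n\,,\qquad(t,z)\mapsto(t,t\cdot z)\,.
\]
By Lemma \ref{lem:minimal}, it is an isomorphism in codimension one, so it maps regular vector fields to regular vector fields. For an invariant vector field $v$ on $A$ we have $\theta_*(v,0)=(v,\xi_v)$, where $\xi_v$ is the vector field on $\widetilde U_0$ generated by $v$. Hence $\xi_v$ extends to $X^n$. If $v\ne0$, it is a non-zero element of $\Ho^0(X^n,T_{X^n})=\Ho^0(X,T_X)^{\oplus n}$.
\end{proof}

\subsection{Fourier--Mukai partners of the Hilbert scheme}\label{subsect:partners}

Set $Z_0=p^{-1}(U_0)$ and $M_0=q(Z_0)$. Since $U_0$ is a union of equivalence classes, we have
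\[
M_0=\{y\in M\mid W_y\subset U_0\}\qquad\text{and}\qquad Z_0=q^{-1}(M_0)\,.
\]
Hence $M_0$ is open in $M$, because $q$ is proper. It is smooth by Lemma \ref{lem:support}(iv). It is connected, because $U_0$ and the fibres of $p$ are. So $M_0$ is a smooth variety, and its closure is an irreducible component of $M$.

\begin{proof}[Proof of Theorem \ref{thm:partners}]
By Proposition \ref{prop:leaves}, the fibres of $\rho$ are points. Let $(x,y)\in Z_0$. Then $W_y=\{x\}$. So $\Phi^{-1}(\reg_y)$ is supported at the smooth point $x$, has no negative self-extensions, and has only scalar endomorphisms. It is therefore a shift of $\reg_x$; see \cite[Lem.\ 4.5]{Huybrechts}. It follows that $W^x=\{y\}$. Thus the projections from the reduced scheme $Z_0$ to the smooth varieties $U_0$ and $M_0$ are proper and bijective. Hence they are isomorphisms.

If $n\le3$, then $X^{[n]}$ is a smooth variety, and so is $M$ by Lemma \ref{lem:support}. On a resolution of the closure of $Z_0$, the pull-backs of the two canonical divisors are numerically equivalent by Lemma \ref{lem:support}(iii). The negativity lemma, applied in both directions as in the proof of Lemma \ref{lem:minimal}, shows that they are equal.
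\end{proof}

\section{Reconstruction using the singularities of the symmetric product}\label{sect:sym}

In this section we prove Theorem \ref{thm:main}. Only one implication needs a proof. So let $X,Y,n,m$ be as in the theorem, and let $\Phi\colon\Db(X^{[n]})\to\Db(Y^{[m]})$ be an equivalence. We write $U'\subset Y^{[m]}$ for the locus of reduced subschemes, and regard it also as a subset of $Y^{(m)}$.

By Theorem \ref{thm:partners}, some irreducible component of $Y^{[m]}$ is birational to $X^{(n)}$, and hence not uniruled. By Lemma \ref{lem:uniruled}, it is the smoothable component. So $Z_0$ defines a birational map
\[
g\colon Y^{(m)}\dashrightarrow X^{(n)}\,.
\]
The closure $\Gamma_g\subset X^{(n)}\times Y^{(m)}$ of its graph is the image of the closure of $Z_0$ under the two Hilbert--Chow morphisms. As $Z$ is closed, we obtain
\begin{equation}\label{eq:graph}
(z,w)\in\Gamma_g\ \text{ and }\ w\in U'\quad\Longrightarrow\quad z\in\mu(W_w)\,.
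\end{equation}

\subsection{Birational contractions of products}

The following is due to Koll\'ar and Larsen \cite{KL}; see \cite[Ex.\ 27]{KollarEx}. We include the argument, since we need to know that the map splits along with its target.

\begin{prop}\label{prop:product}
Let $h\colon Y^m\dashrightarrow T$ be a birational contraction to a projective variety with rational singularities. Then there are birational maps $\varphi_i\colon Y\dashrightarrow T_i$ to normal projective varieties such that $T\cong T_1\times\dots\times T_m$ and $h=\varphi_1\times\dots\times\varphi_m$.
\end{prop}

\begin{proof}
Since $T$ has rational singularities, the Albanese morphism $b\colon Y^m\to\Alb(Y)^m$ induces a morphism $b_T\colon T\to\Alb(Y)^m$. Let $f\colon V\to Y^m$ and $f'\colon V\to T$ be a common resolution. Choose a very ample line bundle $L_T$ on $T$, and let $L=(f_*f'^*L_T)^{\vee\vee}$. Then $f^*L=f'^*L_T(E)$ with $E$ effective and $f$-exceptional. As $h$ is a birational contraction, $E$ is $f'$-exceptional too. Hence the sheaves $b_*L$ and $b_{T*}L_T$ agree, and $T$ is the closure of the image of the natural rational map $Y^m\dashrightarrow\IP(b_*L)$.

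Every line bundle on $Y^m$ is an exterior product up to a pull-back from the Albanese variety. Write $L=(L_1\boxtimes\dots\boxtimes L_m)\otimes b^*P$ and $\mathcal E_i=\alb_*L_i$. Then $b_*L=(\mathcal E_1\boxtimes\dots\boxtimes\mathcal E_m)\otimes P$. So the above rational map is the product of the maps $\varphi_i\colon Y\dashrightarrow\IP(\mathcal E_i)$, followed by the Segre embedding. Let $T_i$ be the closure of the image of $\varphi_i$. Then $T=\prod T_i$. As $T$ is normal and $h$ is birational, the same holds for the factors.
\end{proof}

\begin{prop}\label{prop:natural}
There are a smooth projective variety $Y^+$, a birational contraction $\varphi\colon Y\dashrightarrow Y^+$, and an isomorphism $X^{(n)}\cong(Y^+)^{(m)}$ under which $g$ becomes $\varphi^{(m)}$. Moreover, $n=m$ and $X\cong Y^+$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:sym} and \ref{lem:minimal}, the map $g$ is a birational contraction. Let $\tau\colon T\to X^{(n)}$ be the normalisation of $X^{(n)}$ in the function field of $Y^m$. The group $\sym_m$ acts on $T$ with quotient $X^{(n)}$. Every prime divisor of $X^{(n)}$ corresponds to a prime divisor of $Y^{(m)}$, and $Y^m\to Y^{(m)}$ is finite and \'etale in codimension one. Hence $\tau$ is \'etale in codimension one, and $h\colon Y^m\dashrightarrow T$ is a birational contraction. In particular, $T$ is log terminal and has rational singularities; see \cite[Prop.\ 5.20 and Thm.\ 5.22]{KM}.

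Now apply Proposition \ref{prop:product}. The transpositions act on $T$ by automorphisms, so the maps $\varphi_j\circ\varphi_i^{-1}$ are isomorphisms. We may therefore write $T=(Y^+)^m$ and $h=\varphi\times\dots\times\varphi$, where $\varphi\colon Y\dashrightarrow Y^+$ is a birational contraction and $\sym_m$ permutes the factors. This gives $X^{(n)}\cong(Y^+)^{(m)}$ and $g=\varphi^{(m)}$.

To see that $Y^+$ is smooth, let $D_{ij}\subset T$ be the pairwise diagonals. By purity of the branch locus, $\tau$ is \'etale over the smooth locus $U$ of $X^{(n)}$. Conversely, a smooth point of $T$ with trivial stabiliser is mapped to a smooth point. Hence
\[
\tau^{-1}(\Delta)=\Sing T\cup\bigcup_{i<j}D_{ij}\,.
\]
Since $\Delta$ is irreducible, $\sym_m$ permutes the irreducible components of this set transitively. The diagonal $D_{12}$ is one of these components, because it is not contained in $\Sing T$. It follows that $\Sing T\subset\bigcup D_{ij}$. But a singular point of $Y^+$ would give a singular point of $T$ with pairwise distinct coordinates. So $Y^+$ is smooth, and the last assertion follows from Lemma \ref{lem:sym}.
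\end{proof}

\subsection{From a birational map to an isomorphism}

We now identify $X^{(n)}$ with $(Y^+)^{(m)}$. Then $U$, being the smooth locus, consists of the sums of $m$ distinct points of $Y^+$.

\begin{lemma}\label{lem:morphism}
The map $\varphi$ is a morphism.
\end{lemma}

\begin{proof}
Let $\Gamma_\varphi\subset Y^+\times Y$ be the closure of the graph. Suppose that $\varphi$ is not defined at $y_1\in Y$. By Zariski's main theorem, there is a complete curve $C\subset Y^+$ with $C\times\{y_1\}\subset\Gamma_\varphi$.

We claim that there is a point $(t_2,y_2)\in\Gamma_\varphi$ with $t_2\in C$ and $y_2\ne y_1$. Otherwise $\varphi^{-1}$ is a morphism in a neighbourhood of $C$, and it contracts $C$. The exceptional locus of a birational morphism to a smooth variety has pure codimension one. So $\varphi^{-1}$ would contract a divisor, which is impossible.

Choose general points $y_3,\dots,y_m\in Y$ and set $t_i=\varphi(y_i)$ for $i\ge3$. Then $w=y_1+\dots+y_m$ lies in $U'$. Since $\Gamma_g$ is the image of $\Gamma_\varphi\times\dots\times\Gamma_\varphi$, the implication \eqref{eq:graph} gives
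\[
t+t_2+\dots+t_m\in\mu(W_w)\qquad\text{for all }t\in C\,.
\]
This cycle lies in $U$ for general $t$, and it lies in $\Delta$ for $t=t_2$. This contradicts Corollary \ref{cor:saturated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:natural} and Lemma \ref{lem:morphism}, it remains to show that the birational morphism $\varphi\colon Y\to Y^+$ is an isomorphism. Suppose that it is not. Then $K_Y-\varphi^*K_{Y^+}$ is a non-zero effective exceptional divisor. By the negativity lemma, $\varphi$ contracts a curve $C$ with $K_Y\cdot C<0$.

For general points $y_2,\dots,y_m\in Y$, the curve $C'=C+y_2+\dots+y_m$ lies in $U'$, and $g$ maps it to a single point $x\in U$. By \eqref{eq:graph}, we have $\{x\}\times C'\subset Z$. Now Lemma \ref{lem:support}(iii) gives $0=\omega_{Y^{[m]}}\cdot C'=K_Y\cdot C$, a contradiction.
\end{proof}

\section{Reconstruction of abelian varieties using translations}\label{sect:abelian}

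Let $X$ and $Y$ be abelian varieties of dimension at least $3$, let $n,m\ge2$, and let $\Phi\colon\Db(X^{[n]})\to\Db(Y^{[m]})$ be an equivalence. We use the notation of Section \ref{sect:chains} with $M=Y^{[m]}$. Now the leaves can have positive dimension. We will recover $X$ from the space of leaves.

\subsection{The space of leaves}

By Proposition \ref{prop:leaves}, the leaves are translates of an abelian subvariety $A\subset X^n$. Hence $\Gamma=\{(z,z+t)\mid z\in X^n,\ t\in A\}$, and Lemma \ref{lem:limit} says that $A$ preserves $\widetilde\Delta$. Being connected, it preserves every $\Delta_{ij}$. So $A$ is contained in the small diagonal.

The group $\sym_n$ acts on the abelian variety $Q=X^n/A$, and $B$ is birational to $Q/\sym_n$. The tangent space of $Q$ differs from that of $X^n$ by a trivial representation. Hence a permutation with $c$ cycles still has a fixed locus of codimension $d(n-c)$ and age $d(n-c)/2$. It follows that $Q/\sym_n$ is terminal with numerically trivial canonical class. In particular, $B$ is not uniruled.

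By Lemma \ref{lem:support}(i), the kernel of $\Phi^{-1}$ is supported on $Z$ as well. Applying the above to $\Phi^{-1}$, we obtain an abelian subvariety $A'$ of the small diagonal of $Y^m$ and the quotient $Q'=Y^m/A'$.

\begin{lemma}\label{lem:quotients}
The varieties $Q/\sym_n$ and $Q'/\sym_m$ are birational.
\end{lemma}

\begin{proof}
The proper morphism $\rho\circ p\colon Z_0\to B$ is constant on the fibres of the proper surjection $q\colon Z_0\to M_0$. So the image of $Z_0$ in $M_0\times B$ is proper and bijective over the smooth variety $M_0$. It is therefore the graph of a morphism $\rho'\colon M_0\to B$, which is proper. By construction, the fibres of $\rho'$ are the equivalence classes for chains of the sets $W^x$.

Every complete curve in $M_0$ is the image of a complete curve in $Z_0$, and the canonical bundle of $U$ is torsion. By Lemma \ref{lem:support}(iii), the general fibre of $\rho'$ is a smooth projective variety with numerically trivial canonical class. So neither the base nor the general fibre of $\rho'$ is uniruled, and hence $M_0$ is not uniruled. By Lemma \ref{lem:uniruled}, it is dense in the smoothable component of $Y^{[m]}$. Thus $\rho'$ has the same general fibres as the quotient map of Section \ref{subsect:quotient} for $\Phi^{-1}$, and $B$ is birational to $Q'/\sym_m$ too.
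\end{proof}

\subsection{Reconstruction using a transposition}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
By Lemmas \ref{lem:quotients} and \ref{lem:minimal}, the varieties $Q/\sym_n$ and $Q'/\sym_m$ have a common smooth open subset whose complements have codimension at least two. Its fundamental group is
\[
\Ho_1(Q,\IZ)\rtimes\sym_n\cong\Ho_1(Q',\IZ)\rtimes\sym_m\,.
\]
Both symmetric groups act faithfully on the lattices. So, by Bieberbach's theorem, each lattice is the unique maximal normal abelian subgroup. The two corresponding covers therefore agree, and we get a birational map $Q\dashrightarrow Q'$ which is equivariant with respect to an isomorphism $\sym_n\cong\sym_m$. In particular, $n=m$.

A birational map of abelian varieties is an isomorphism of groups followed by a translation. So there is an equivariant isomorphism of abelian varieties $Q\cong Q'$. On both sides, the transpositions are the non-trivial elements whose fixed loci have the smallest codimension. Hence $(1\,2)$ corresponds to a transposition $(i\,j)$. The identity component of the fixed locus of $(1\,2)$ on $Q$ is $\Delta_{12}/A$. Likewise, that of $(i\,j)$ on $Q'$ is $\Delta'_{ij}/A'$, where $\Delta'_{ij}\subset Y^m$ is the pairwise diagonal. Dividing by these subgroups gives
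\[
X\cong X^n/\Delta_{12}\cong Y^m/\Delta'_{ij}\cong Y\,.\qedhere
\]
\end{proof}

\end{document}
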